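\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{keytheorem}{Theorem}
\renewcommand{\thekeytheorem}{\Alph{keytheorem}}
\newtheorem{keycorollary}[keytheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{questions}{Questions}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{structure}{Structure of paper}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bL}{\mathbb L}
\newcommand{\cG}{\mathcal G}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\cO}{\mathcal O}
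\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Mirror schobers from toric $K$-equivalences]{Mirror symmetry for perverse schobers from toric $K$-equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Atiyah flop and the $A_1$ surface singularity, Donovan and Kuwagaki showed that a union of two stops gives a perverse schober of Fukaya categories, mirror to a schober of derived categories. We prove this for every elementary toric flop, in any dimension and with no projectivity assumption. The statement is false for general $K$-equivalences, already for two crepant resolutions of the threefold $xy=z^2w^2$. We show that a version of it holds once a real time direction is added to the mirror torus. This gives mirror schobers for any two projective crepant toric resolutions and, after passing to a finite cover of the torus, for every toric $K$-equivalence.
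\end{abstract}

\maketitle

\section{Introduction}

Homological mirror symmetry is expected to hold in families. The derived categories of $K$-equivalent varieties should be fibres of one local system of categories on a K\"ahler moduli space. This local system should extend over the singular points as a perverse schober in the sense of Kapranov and Schechtman~\cite{KS14}, and the whole structure should have a mirror built from Fukaya categories.

Donovan and Kuwagaki~\cite{DK} found such a mirror in two toric examples. Their recipe is to take the union of the stops mirror to two resolutions. It makes sense for any pair of birational toric orbifolds, which suggests the following.

\begin{questions} Does this recipe give mirror schobers
\begin{enumerate}
\item for every elementary toric flop?
\item for every toric $K$-equivalence?
\end{enumerate}
\end{questions}

We show that the answer to the first question is yes, and that the answer to the second is no. We then modify the recipe so that it applies to general $K$-equivalences.

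\subsection{Background}

By a \emph{toric orbifold} we mean a smooth toric Deligne--Mumford stack over~$\C$ with trivial generic stabilizer~\cite{BCS}. It need not be complete or quasi-projective. Write $\bT$ for its torus, $M$ for the character lattice, and $T=M_\R/M$. Its mirror is the cotangent bundle of $T$, stopped at the skeleton~$\Lambda$ of Fang--Liu--Treumann--Zaslow. We write $\cW_\Lambda(T)$ for the resulting partially wrapped Fukaya category.

Let $X_\pm$ be toric orbifolds whose fans have the same support, with skeleta~$\Lambda_\pm$. Choose a toric orbifold $Y$ with proper birational toric morphisms $p_\pm\colon Y\to X_\pm$. The pair is \emph{$K$-equivalent} if $p_-^*K_{X_-}=p_+^*K_{X_+}$ as toric divisors. Let $\cP_0\subset D(Y)$ be the subcategory generated by the images of $p_\pm^*$. There are two diagrams
\begin{gather}
\cW_{\Lambda_-}(T)\hookrightarrow \cW_{\Lambda_-\cup\Lambda_+}(T)\hookleftarrow \cW_{\Lambda_+}(T), \tag{A}\label{A}\\
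D(X_-)\hookrightarrow \cP_0\hookleftarrow D(X_+). \tag{B}\label{B}
\end{gather}
The embeddings in \eqref{A} correspond, under the theorem of Ganatra--Pardon--Shende, to inclusions of categories of sheaves on $T$. The main theorem of~\cite{DK} says that \eqref{A} and \eqref{B} are equivalent \emph{spherical pairs}, that is, schobers on a disk, for the Atiyah flop and for the pair formed by $[\C^2/\Z_2]$ and the minimal resolution of $\C^2/\Z_2$.

\subsection{Results}

We say that $X_\pm$ are related by an \emph{elementary modification} if their fans differ along a single circuit, as in Section~\ref{sec:walls}. Every wall between two chambers of a secondary fan gives one. An \emph{elementary flop} is an elementary modification which is a $K$-equivalence. This includes crepant divisorial modifications, such as the one from $[\C^n/\Z_n]$ to the canonical bundle of $\mathbb P^{n-1}$.

\begin{keytheorem}\label{thmA}
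Let $X_\pm$ be toric orbifolds related by an elementary modification.
\begin{enumerate}
\item The diagrams \eqref{A} and \eqref{B} are equivalent.
\item They are spherical pairs if and only if $X_\pm$ are $K$-equivalent.
\end{enumerate}
\end{keytheorem}

The hypothesis that the modification be elementary cannot be dropped.

\begin{keytheorem}\label{thmB}
The threefold $\{xy=z^2w^2\}$ has projective crepant resolutions by smooth toric varieties $X_\pm$ for which neither \eqref{A} nor \eqref{B} is a spherical pair. This remains so if the middle stop in \eqref{A} is enlarged.
\end{keytheorem}

For a general $K$-equivalence we therefore let the skeleton move, and perform one flop at a time. Write $\bT[r]$ for the $r$-torsion of $\bT$. Passing from $X$ to $[X/\bT[r]]$ replaces $T$ by a finite cover and $\Lambda$ by its preimage.

\begin{keytheorem}\label{thmC}
Let $X_\pm$ be $K$-equivalent toric orbifolds, and replace them by $[X_\pm/\bT[r]]$ with $r$ sufficiently divisible. One may take $r=1$ if $X_\pm$ are projective and crepant over a common toric variety. Then there is a chain of elementary flops through toric orbifolds $X_-=X_0,X_1,\dots,X_k=X_+$, and the following are equivalent spherical pairs.

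\smallskip
\noindent\textbf{Symplectic side:} Take the skeleta $\bL_\pm$ over $T\times\R$ defined in Section~\ref{sec:Aside}. Both have slice $\Lambda_-$ at integer times $t\ll0$ and slice $\Lambda_+$ at integer times $t\gg0$, and restriction to any of these slices is an equivalence. The pair is
\[
\cW_{\bL_-}(T\times\R)\hookrightarrow \cW_{\bL_-\cup\bL_+}(T\times\R)\hookleftarrow \cW_{\bL_+}(T\times\R).
\]

\noindent\textbf{Complex side:} Let $\cP_0^j$ be the category $\cP_0$ of the $j$th flop. The pair is
\[
D(X_-)\hookrightarrow \cP_0^1\times_{D(X_1)}\cdots\times_{D(X_{k-1})}\cP_0^k\hookleftarrow D(X_+),
\]
where the fibre product is formed using push-forwards twisted by line bundles. The twists and the embeddings are specified in the proof.
\end{keytheorem}

For $k=1$ this is the spherical pair of Theorem~\ref{thmA}. On the complex side we obtain the following consequence, which has no projectivity hypothesis.

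\begin{keycorollary}\label{corD}
If $X_\pm$ are $K$-equivalent toric orbifolds, then $D([X_-/\bT[r]])\simeq D([X_+/\bT[r]])$ for all sufficiently divisible $r$.
\end{keycorollary}

\begin{remark}
We do not decide whether the finite quotient in Corollary~\ref{corD} can always be omitted. Nor do we classify the non-elementary pairs for which \eqref{A} is a spherical pair.
\end{remark}

\subsection{Method of proof}

Both sides of an elementary modification are open in a toric Artin stack. We identify sheaves microsupported in $\Lambda_-\cup\Lambda_+$ with a window subcategory on this stack, by showing that line bundles in the window corepresent the stalk functors. Microlocal cut-offs reduce this to a Morse-theoretic statement about one convex polyhedron, so no global convexity is needed. Each line bundle in the window comes from $X_-$ or from $X_+$, according to the sign of its weight, and Theorem~\ref{thmA} follows.

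For Theorem~\ref{thmC} we first factor a $K$-equivalence into elementary flops over a finer lattice. We stack these flops into a fan of one dimension higher. We then show that bounding the weights at each wall corresponds to restricting each cone of this fan to an interval of time.

\subsection{Related work}

The closest result to Theorem~\ref{thmA}(i) is due to Hanlon, Hicks and Huang~\cite{HHH}. For a semiprojective toric variety, they show that the union of the skeleta of all chambers of the secondary fan is mirror to the Cox category of~\cite{Cox}. This gives the equivalence in Theorem~\ref{thmA}(i) when there are exactly two chambers. The relation between stalks and line bundles which we use goes back to Bondal~\cite{Bon}; see also \cite{Z19,FH,HHH}. Shende~\cite{She} approaches toric mirror symmetry through the quotient presentation, as we do.

Skeleta with a time direction were introduced by Zhou~\cite{Z20} for a linear action of $\C^*$, and by Huang and Zhou~\cite{HZ} for quasi-symmetric torus representations, where they are related to schobers. Our $\bL_\pm$ extend Zhou's construction to arbitrary fans and chains of flops. Kuo and Li~\cite{KL} obtain spherical pairs of sheaf categories in a different way, from swappable Legendrians.

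On the complex side, the derived equivalence for an elementary flop is due to Kawamata~\cite{Kaw05}, who also studies factorization of projective toric $K$-equivalences in~\cite{Kaw16}. The window arguments below follow \cite{Seg,HL,BFK}. For their relation with spherical pairs see \cite{HLS,Don}, and for comparisons with pull-push functors and Cox categories see \cite{CIJS,FSS}. Stacking flops into a fan is the cobordism construction of Morelli and W\l odarczyk~\cite{Mor,Wlo}. With the whole torus in place of a finite subgroup, Corollary~\ref{corD} is contained in work of Borisov and Orlov~\cite{BO}.

\begin{structure}
Section~\ref{sec:example} contains the calculation behind Theorem~\ref{thmB}, and Section~\ref{sec:prelim} collects preliminaries. In Section~\ref{sec:constr} we construct the chains of flops, the windows and the skeleta. The main results are proved in Section~\ref{sec:mirror}.
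\end{structure}

\begin{conventions}
Categories are $\C$-linear stable $\infty$-categories, functors are derived, and $\Hom$ is the complex of morphisms. We write $D$ for the bounded derived category of coherent sheaves and $\QCoh$ for the unbounded quasi-coherent one. Generation of small categories includes taking direct summands.
\end{conventions}

\section{Threefold example}\label{sec:example}

Put $\mathsf a_i=(i,0,1)$ and $\mathsf b_i=(i,1,1)$ for $i=0,1,2$. These vectors span the cone of $\{xy=z^2w^2\}$. Let $X_\pm$ be given by the unimodular triangulations of the $2\times1$ rectangle with interior edges
\[
X_-\colon\ \mathsf a_1\mathsf b_0,\ \mathsf a_2\mathsf b_0,\ \mathsf a_2\mathsf b_1,
\qquad\qquad
X_+\colon\ \mathsf a_0\mathsf b_1,\ \mathsf a_0\mathsf b_2,\ \mathsf a_1\mathsf b_2 .
\]
The first is induced by the heights $0,0,1$ on the $\mathsf a_i$ and $0,2,5$ on the $\mathsf b_i$, and the second is its reflection. So both resolutions are projective. They are related by four Atiyah flops. Take $Y$ to be a smooth toric variety dominating both.

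\begin{proposition}\label{prop:example}
The functor $p_{-*}p_+^*\colon D(X_+)\to D(X_-)$ is not fully faithful.
\end{proposition}

\begin{proof}
Let $H_\pm\subset X_\pm$ be the divisor of $\mathsf a_0$. The coefficients of $p_\pm^*H_\pm$ are the values of a piecewise linear function $\psi_\pm$, which is given at a point $(s_1,s_2,1)$ by
\[
\psi_-=\max(0,\,1-s_1-s_2),\qquad \psi_+=\max\bigl(0,\,\min(1-s_2,\,1-s_1+s_2)\bigr).
\]
Put $\phi=\psi_+-\psi_-$ and $E=p_+^*H_+-p_-^*H_-$. If $h$ denotes the third coordinate, then $0\le\phi<h$ away from the origin. The divisor of a primitive vector $v$ has discrepancy $h(v)-1$, so $0\le E\le K_{Y/X_-}$. The composition
\[
\cO_{X_-}\to p_{-*}\cO(E)\to p_{-*}\cO(K_{Y/X_-})=\cO_{X_-}
\]
is the identity, and so $\cO_{X_-}$ is a direct summand of $p_{-*}\cO(E)$.

Now let $\sigma$ be the cone on $\mathsf b_0$ and $\mathsf a_2$, and let $m=(0,-1,0)$. By \cite[Theorem~9.1.3]{CLS}, the weight $m$ part of $R^1p_{-*}\cO(E)$ on the affine chart of $\sigma$ is the reduced cohomology $\widetilde H^0$ of the set $\{v\in\sigma \mid \la m,v\ra+\phi(v)<0\}$. At $v=(2s,1-s,1)$ with $0\le s\le1$ we have
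\[
\la m,v\ra+\phi(v)=s-1+\max\bigl(0,\min(s,2-3s)\bigr).
\]
This vanishes at $s=\frac12$ and $s=1$, and is negative elsewhere. The set is therefore disconnected, and $R^1p_{-*}\cO(E)\neq0$. By the projection formula, $p_{-*}p_+^*$ sends the indecomposable object $\cO(H_+)$ to a decomposable one.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Perverse schobers}

Let $\delta_\pm\colon\cP_\pm\hookrightarrow\cP_0$ be admissible subcategories, with right orthogonals $\cQ_\pm=\cP_\pm^\perp$. They form a \emph{spherical pair}~\cite{KS14} if the four functors $\cP_\mp\to\cP_\pm$ and $\cQ_\mp\to\cQ_\pm$, given by projection in the decompositions $\cP_0=\la\cQ_\pm,\cP_\pm\ra$, are equivalences.

The first two functors are $\delta_\pm^R\delta_\mp$, where $R$ denotes the right adjoint. For the opposite categories they are replaced by their left adjoints. So if one of the functors $\delta_\pm^R\delta_\mp$ is not an equivalence, then neither the diagram nor its opposite is a spherical pair. In the other direction we use the following criterion, which comes from~\cite{HLS}.

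\begin{lemma}\label{lem:periodic}
If ${}^\perp\cP_\pm=\cP_\mp^\perp$, then the diagram and its opposite are spherical pairs.
\end{lemma}

\begin{proof}
We have $\cP_0=\la\cQ_+,\cP_+\ra=\la\cP_-,\cQ_+\ra=\la\cQ_-,\cP_-\ra$. Hence both $\cP_\pm$ map equivalently to $\cP_0/\cQ_+$, and both $\cQ_\pm$ map equivalently to $\cP_0/\cP_-$. So the projections $\cP_-\to\cP_+$ and $\cQ_+\to\cQ_-$ are equivalences. The hypothesis is preserved by exchanging signs and by taking opposites.
\end{proof}

\subsection{Fukaya categories and microlocal sheaves}

Let $Z$ be a real analytic manifold, not necessarily compact. Let $\Lambda\subset T^*Z$ be closed, conic, subanalytic and isotropic, and contain the zero section. We write $\Sh_\Lambda(Z)$ for the unbounded derived category of sheaves $F$ with microsupport $\MS(F)\subset\Lambda$. It is closed under limits and colimits in the category $\Sh(Z)$ of all sheaves. Its compact objects form the category $\Sh^w_\Lambda(Z)$. We write $\cW_\Lambda(Z)$ for the split-closed wrapped Fukaya category of $T^*Z$, stopped at the boundary at infinity of~$\Lambda$.

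\begin{theorem}[{\cite[Theorem~1.1]{GPS}}]\label{thm:GPS}
There is an equivalence $\cW_\Lambda(Z)\simeq\Sh^w_\Lambda(Z)^{\op}$.
\end{theorem}

We use the microlocal results of \cite{KS,GS} for unbounded complexes, as is justified in \cite{RS} and \cite[\S4]{GPS}.

Let $N$ be the lattice dual to $M$, of rank $n$. For a nonempty open polyhedron $O=\{x\in M_\R \mid \la x,v_i\ra>c_i\}$, the fibre of $\MS(\C_O)$ over $x\in\overline O$ is
\begin{equation}\label{eq:SSpoly}
-\operatorname{Cone}\bigl(v_i \mid \la x,v_i\ra=c_i\bigr).
\end{equation}
For a strictly convex polyhedral cone $\sigma\subset N_\R$, define the \emph{cut-off} functor by convolution:
\[
L_\sigma F=F*\C_{\Int\sigma^\vee}[n].
\]

\begin{lemma}\label{lem:cutoff}
Let $F\in\Sh(M_\R)$.
\begin{enumerate}
\item If $(q,\zeta)\in\MS(L_\sigma F)$, then there are a face $\tau$ of $\sigma$ containing $-\zeta$, and sequences $(x_l,\xi_l)\in\MS(F)$ and $y_l\in\sigma^\vee\cap\tau^\perp$, such that $x_l+y_l\to q$ and $\xi_l\to\zeta$.
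\item The functor $L_\sigma$ is left adjoint to the inclusion of the sheaves with microsupport in $M_\R\times(-\sigma)$. We have $L_\sigma L_{\sigma'}=L_{\sigma\cap\sigma'}$, and $L_\sigma\C_O=\C_{O+\sigma^\vee}$ for $O$ open and convex.
\item If $\Delta$ is a fan and $\MS(F)\subset M_\R\times(-|\Delta|)$, then $F\cong\lim_{\sigma\in\Delta}L_\sigma F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Tamarkin's estimate for non-proper direct images \cite[\S1]{GS} states the following. If $f$ is a linear map and $(q,\zeta)\in\MS(f_!F')$, then there are $(x'_l,\xi'_l)\in\MS(F')$ with $f(x'_l)\to q$ and $\xi'_l\to f^*\zeta$. Apply this to the addition map and $F'=F\boxtimes\C_{\Int\sigma^\vee}$. Then use \eqref{eq:SSpoly}, and pass to a subsequence to fix $\tau$.

(ii) For open convex sets we have $\C_O*\C_{O'}[n]=\C_{O+O'}$, which gives the two formulas. The natural map $\C_{\{0\}}\to\C_{\Int\sigma^\vee}[n]$ becomes invertible under $L_\sigma$, so $L_\sigma$ is left adjoint to the inclusion of its image. By (i), sheaves in this image have microsupport in $M_\R\times(-\sigma)$. Conversely, by \cite[Proposition~5.2.3]{KS}, a sheaf with such microsupport is pulled back from the topology with basis the sets $x+\Int\sigma^\vee$. It is therefore built under colimits and shifts from the sheaves $\C_{x+\Int\sigma^\vee}$, which lie in the image.

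(iii) Let $C$ be the fibre of $F\to\lim L_\sigma F$. It has microsupport in $M_\R\times(-|\Delta|)$. For $\sigma\in\Delta$ we have $\lim_{\sigma'}L_{\sigma\cap\sigma'}F=L_\sigma F$, so $L_\sigma C=0$. Cutting by hyperplanes and subdividing barycentrically, choose a complete simplicial fan in which each cone $\tau$ meets $|\Delta|$ in a face $\tau'$ contained in some $\sigma\in\Delta$. By (i), $L_\tau C$ has microsupport in $M_\R\times(-\tau')$. Hence $L_\tau C=L_{\tau'}C=L_{\tau'}L_\sigma C=0$. The skyscraper $\C_{\{0\}}$ has a finite resolution by sums of the sheaves $\C_{\Int\tau^\vee}$, mirror to the \v Cech resolution of the structure sheaf~\cite{FLTZ}. So $C=0$.
\end{proof}

The functors $L_\sigma$ commute with translations. We identify sheaves on $T$ with $M$-equivariant sheaves on $M_\R$ via $\pi\colon M_\R\to T$, and apply the lemma to them as well.

\subsection{Toric stacks}

Fix nonzero vectors $v_i\in N$ spanning $N_\R$, indexed by a finite set $A$, with repetitions allowed. For $I\subset A$, let $\sigma_I$ be the cone on the $v_i$ with $i\in I$, and let $e_I\in\Z^A$ be the indicator vector. A \emph{face} of $I$ is a subset $\{i\in I\mid v_i\in\tau\}$ with $\tau$ a face of $\sigma_I$.

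\begin{definition}
A \emph{marked fan} $\Sigma$ is a nonempty collection of subsets of $A$, called \emph{cells}, with the following properties. The cone of a cell is strictly convex, and faces of cells are cells. For cells $B,B'$, the set $B\cap B'$ is a face of both, and $\sigma_B\cap\sigma_{B'}=\sigma_{B\cap B'}$. We call $\Sigma$ \emph{simplicial} if the vectors of each cell are linearly independent.
\end{definition}

Let $U_B\subset\C^A$ be the open set where $z_i\ne0$ for all $i\notin B$, and let $U_\Sigma$ be the union of the $U_B$. Using the embedding $M\subset\Z^A$ given by the $v_i$, we put
\[
X_\Sigma=[U_\Sigma/G],\qquad G=\Hom(\Z^A/M,\C^*).
\]
Adding vectors which lie in no cell does not change this stack. Its skeleton is
\[
\Lambda_\Sigma=\bigcup_{B\in\Sigma}\Lambda_B,\qquad
\Lambda_B=\bigcup_{I\subset B}\{x\in T\mid \la x,v_i\ra\in\Z\text{ for }i\in I\}\times(-\sigma_I).
\]
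Toric orbifolds are the stacks $X_\Sigma$ with $\Sigma$ simplicial, and $\Lambda_\Sigma$ is then the usual skeleton~\cite{FLTZ2}. In this case let $h_\Sigma$ be the function on $|\Sigma|$ which is linear on cones and equals $1$ on the vectors of each cell. Two toric orbifolds are $K$-equivalent exactly when these functions agree. Regarding the $v_i$ as elements of $\frac1rN$ replaces $X_\Sigma$ by $[X_\Sigma/\bT[r]]$.

For $c\in\Z^A$, let $\cO_c$ be the line bundle given by the free $\C[z_i]$-module with a generator in degree~$c$. Since $U_\Sigma$ is open in $\C^A$, these line bundles generate $D(X_\Sigma)$ and compactly generate $\QCoh(X_\Sigma)$. For $E\in\QCoh(X_\Sigma)$ we put $E_d=\Hom(\cO_d,E)$, and we let $E^B$ be the push-forward of the restriction of $E$ to $U_B$. Then
\begin{equation}\label{eq:cech}
E=\lim_{B\in\Sigma}E^B .
\end{equation}
We write $\Kos_I(E)$ for the tensor product of $E$ with the Koszul complex on $(z_i)_{i\in I}$. Thus $\Kos_I(E)_d$ is the total complex of the cube $(E_{d-e_J})_{J\subset I}$.

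\section{Schober constructions}\label{sec:constr}

\subsection{Elementary modifications}\label{sec:walls}

\begin{definition}
A \emph{wall} is a marked fan $\Pi$ together with a primitive $\lambda\in\Z^A$ satisfying $\sum\lambda_iv_i=0$, such that the support $Z$ of $\lambda$ lies in some cell, and every linear relation among the vectors of a cell is a multiple of $\lambda$.
\end{definition}

Put $Z_\pm=\{i\mid\pm\lambda_i>0\}$ and $\eta_\pm=\sum_{i\in Z_\pm}|\lambda_i|$. Both sets are nonempty, by strict convexity. Let $\Sigma_\pm$ consist of those subsets of cells which do not contain $Z_\pm$. We say that $X_\pm=X_{\Sigma_\pm}$ are related by an \emph{elementary modification}. Note that $X_\pm$ is the complement in $X_\Pi$ of the locus where $z_i=0$ for all $i\in Z_\pm$. The examples of~\cite{DK} have $\lambda=(1,1,-2)$ and $\lambda=(1,1,-1,-1)$.

\begin{lemma}\label{lem:wall}
Let $\Pi$ be a wall.
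\begin{enumerate}
\item A cell which contains $Z_+$ or $Z_-$ contains $Z$.
\item For $\xi\in|\Pi|$, the vectors $\alpha\in\R_{\ge0}^A$ which are supported in a cell and satisfy $\sum\alpha_iv_i=\xi$ form a segment with ends $\alpha_-$ and $\alpha_+=\alpha_--s\lambda$, where $s\ge0$. The only point of this segment with support in $\Sigma_\pm$ is $\alpha_\pm$.
\item We have $\Lambda_\Pi=\Lambda_-\cup\Lambda_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Intersect the given cell with a cell $B\supset Z$. By the relation $\lambda$, a face of $B$ contains $Z_+$ if and only if it contains $Z_-$.

(ii) All such $\alpha$ are supported in the smallest cell $B$ whose cone contains $\xi$. If $B\not\supset Z$ then $\alpha$ is unique, and $B\in\Sigma_\pm$ by~(i). Otherwise the $\alpha$ form the intersection of an orthant with a line of direction $\lambda$. One end is characterized by the vanishing of a coordinate in $Z_+$, and the other by the vanishing of a coordinate in $Z_-$.

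(iii) Suppose $(x,-\xi)\in\Lambda_\Pi$ arises from a subset $I$ of a cell. If $I\not\supset Z$ then $I\in\Sigma_-\cup\Sigma_+$. Otherwise the whole segment in (ii) is supported in $I$, and we may replace $I$ by the support of $\alpha_+$. The other inclusion is clear.
\end{proof}

By (ii), the $\Sigma_\pm$ are simplicial marked fans with support $|\Pi|$, and $h_{\Sigma_\pm}(\xi)$ is the sum of the coordinates of $\alpha_\pm$. So the modification is a flop exactly when $\eta_+=\eta_-$. We then write $\eta$ for the common value.

The \emph{weight} of $\cO_c$ is $\lambda(c)=\sum\lambda_ic_i$, which depends only on $c$ modulo $M$. For an interval $W$, let $\cG_W\subset D(X_\Pi)$ be generated by the line bundles with weight in $W$. Let $\hG_W\subset\QCoh(X_\Pi)$ be its closure under colimits. Finally let $C_\pm(c)$ be the cone of the map from $\cO_c$ to the push-forward of $\cO_c|_{X_\pm}$.

\begin{lemma}\label{lem:window}
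\leavevmode
\begin{enumerate}
\item If $C_\pm(c)_d\neq0$ then, after translating $d$ by an element of $M$, we have $d_i<c_i$ for $i\in Z_\pm$ and $d_i\ge c_i$ for $i\in Z_\mp$.
\item If $\pm(\lambda(c)-\lambda(d))<\eta_\pm$, then $\Hom(\cO_d,\cO_c)$ is unchanged by restriction to $X_\pm$.
\item If $W$ consists of $\eta_\pm$ consecutive integers, then restriction $\cG_W\to D(X_\pm)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to shift, $C_\pm(c)^B$ is the local cohomology of $\cO_c^B$ with respect to the $z_i$ with $i\in Z_\pm$. It vanishes unless $B\supset Z$, by Lemma~\ref{lem:wall}(i). If $B\supset Z$, it is spanned by the Laurent monomials with negative exponents on $Z_\pm$ and non-negative exponents on $B\setminus Z_\pm$. With \eqref{eq:cech} this proves (i). The inequalities in (i) imply $\pm(\lambda(c)-\lambda(d))\ge\eta_\pm$, which proves (ii).

The functor in (iii) is fully faithful by (ii). The complex $\Kos_{Z_\pm}(\cO_c)$ is exact on $X_\pm$. Its first and last terms are line bundles whose weights differ by $\eta_\pm$, and all its other weights lie strictly between these. By induction the image contains every $\cO_c$.
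\end{proof}

\subsection{Chains of flops}

A \emph{chain} is a sequence $\Sigma_0,\Pi_1,\Sigma_1,\dots,\Pi_k,\Sigma_k$ of marked fans on the same vectors, in which $\Pi_j$ is the wall of an elementary flop with $\Sigma_-=\Sigma_{j-1}$ and $\Sigma_+=\Sigma_j$. We write $\lambda^j$, $Z^j_\pm$ and $\eta_j$ for the data of $\Pi_j$, and $X_j$ for the orbifold of~$\Sigma_j$.

Let $X_\pm$ now be any $K$-equivalent toric orbifolds, with marked fans $\Sigma_\pm$ and common function $h$. To say that they are \emph{projective and crepant} over the toric variety of a fan $\Delta$ means that $h$ is linear on the cones of $\Delta$, and that each $\Sigma_\pm$ subdivides $\Delta$ and has a support function which is strictly convex on each cone of $\Delta$.

\begin{proposition}\label{prop:factor}
For sufficiently divisible $r$, the fans $\Sigma_\pm$ are joined by a chain in the lattice $\frac1rN$. If $X_\pm$ are projective and crepant over a toric variety, we may take $r=1$.
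\end{proposition}

\begin{proof}
Let $\Delta$ be a fan with support $|\Sigma_\pm|$ on whose cones $h$ is linear. Let $(v_i)_{i\in A}$ be a finite set of lattice points with $h(v_i)=1$, including one on each ray of $\Delta$. A height vector $w\in\R^A$ induces a regular subdivision of each cone $\delta\in\Delta$ \cite[Chapter~7]{GKZ}. Its cells are the sets $\{i\mid v_i\in\delta,\ \la m,v_i\ra=w_i\}$, where $m\in M_\R$ satisfies $\la m,v_i\ra\le w_i$ for all $v_i\in\delta$. These subdivisions agree on common faces and form a marked fan $\Sigma(w)$.

We claim that any two simplicial fans of this form are joined by a chain. Such fans do not change when $w$ is perturbed. So we may join the height vectors by a segment which meets the hyperplanes $\lambda(w)=0$ one at a time, where $\lambda$ runs over the relations of minimal support. Every relation among the vectors of a cell of $\Sigma(w)$ annihilates $w$. Hence along the segment $\Sigma(w)$ is either simplicial or a wall. In the second case, the fans at nearby points with $\pm\lambda(w)>0$ are the two sides of this wall. Since $h$ is linear on a cell containing $Z$, we have $\sum\lambda_i=0$. This proves the claim.

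In the projective case, let the $v_i$ be the marked vectors of both fans. Then $\Sigma_\pm=\Sigma(w)$, where $w$ is given by a strictly convex support function on the vectors of $\Sigma_\pm$ and is large on the others. So the claim applies.

In general, choose $\ell_1,\dots,\ell_p\in M$ such that every cone of $\Sigma_-$ or $\Sigma_+$ is an intersection of half-spaces $\pm\ell_s\ge0$. The hyperplanes $\ell_s=0$ cut $|\Sigma_\pm|$ into a fan $\Delta'$. Let the $v_i$ be the points of its rays at which $h=1$, and take $r$ so that they lie in $\frac1rN$. Let $\Delta$ be the fan underlying either of $\Sigma_\pm$. In both cases the heights $w_i=\sum_s|\ell_s(v_i)|$ induce $\Delta'$, so a small generic perturbation induces one and the same simplicial refinement $\Sigma'$ of $\Delta'$. The fan $\Sigma_\pm$ itself is induced by the heights $0$ on its own vectors and $1$ on the others. By the claim, both $\Sigma_\pm$ are joined to $\Sigma'$.
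\end{proof}

Call a chain \emph{monotone} if there is $u\in\Z^A$ such that $\mu_j:=\lambda^j(u)$ is positive for all $j$. Let $K_j$ be the set of all subsets of cells of $\Pi_j$, and let $K=K_1\cup\dots\cup K_k$.

\begin{lemma}\label{lem:cobordism}
\leavevmode
\begin{enumerate}
\item Any chain can be made monotone by relabelling vectors and inserting flops which are isomorphisms.
\item For a monotone chain, $K$ is a simplicial marked fan for the vectors $\tilde v_i=(v_i,u_i)$ in $N\oplus\Z$. If $I\in K_j\cap K_l$ with $j<l$, then $I$ lies in each of $\Sigma_j,\dots,\Sigma_{l-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose heights have been chosen which work for the flops before $\Pi_j$. Pick $i\in Z^j_-$, and add a new label $i'$ with $v_{i'}=v_i$. Use $i'$ in place of $i$ from $\Pi_j$ onwards. If $i$ occurs in $\Sigma_{j-1}$, first insert the wall obtained by adding $i'$ to each cell of $\Sigma_{j-1}$ that contains $i$, with relation $v_i-v_{i'}=0$. This flop only replaces $i$ by $i'$. Taking $u_{i'}\ll0$ makes both relations positive on $u$, and does not affect the earlier ones.

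(ii) Fix $\xi$. The segments of Lemma~\ref{lem:wall}(ii) for $\Pi_1,\dots,\Pi_k$ join up to form a path, and $\sum\alpha_iu_i$ strictly decreases along each segment which is not a point. Hence the map $\alpha\mapsto\sum\alpha_i\tilde v_i$ is injective on the union of the orthants $\R^I_{\ge0}$ with $I\in K$. This says that $K$ is a simplicial marked fan. If $I\in K_j\cap K_l$, then the path for $\xi=\sum_{i\in I}v_i$ passes through $e_I$ on its $j$th and $l$th segments. It is therefore stationary in between.
\end{proof}

From now on we fix a monotone chain with $k\ge1$, inserting a trivial flop if necessary.

\subsection{B-side constructions}

Put $\cX=[U_K/G]$, with $G=\Hom(\Z^A/M,\C^*)$ as before. This is the quotient by $\C^*$ of the $(n+1)$-dimensional toric orbifold of $K$. It is covered by the open substacks $\cX_j=X_{\Pi_j}$, and Lemma~\ref{lem:cobordism}(ii) gives
\begin{equation}\label{eq:cover}
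(\cX_1\cup\dots\cup\cX_j)\cap(\cX_{j+1}\cup\dots\cup\cX_k)=X_j .
\end{equation}

A \emph{window} is a tuple $W$ of integer intervals $W_j=[a_j,b_j]$, where $W_j$ has at least $\eta_j$ elements. Let $\cG_W\subset D(\cX)$ consist of the objects whose restriction to each $\cX_j$ lies in $\cG_{W_j}$, and define $\hG_W\subset\QCoh(\cX)$ in the same way. Let $W^+_j$ consist of the lowest $\eta_j$ elements of $W_j$, and $W^-_j$ of the highest $\eta_j$ elements.

\begin{proposition}\label{prop:Bside}
\leavevmode
\begin{enumerate}
\item For every $j$, restriction $\cG_{W^\pm}\to D(X_j)$ is an equivalence.
\item The diagram $\cG_{W^-}\subset\cG_W\supset\cG_{W^+}$ and its opposite are spherical pairs.
\item The compact objects of $\hG_W$ are the objects of $\cG_W$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:cover} and Zariski descent,
\begin{equation}\label{eq:fibre}
\cG_W=\cG_{W_1}\times_{D(X_1)}\cdots\times_{D(X_{k-1})}\cG_{W_k},
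\end{equation}
and similarly for $\hG_W$. For $W^\pm$ all restriction functors are equivalences by Lemma~\ref{lem:window}(iii), which proves (i).

For $E\in\hG_{W_j}$ and $P^\pm\in\cG_{W_j^\pm}$, Lemma~\ref{lem:window}(ii) shows that
\begin{equation}\label{eq:homs}
\begin{aligned}
&\Hom(E,P^+)\text{ and }\Hom(P^-,E)\text{ are unchanged by restriction to }X_j,\\
&\Hom(E,P^-)\text{ and }\Hom(P^+,E)\text{ are unchanged by restriction to }X_{j-1}.
\end{aligned}
\end{equation}
Morphism complexes on $\cX$ are fibre products of those on the $\cX_j$. So \eqref{eq:homs} also holds for $E\in\cG_W$ and $P^\pm\in\cG_{W^\pm}$, with $X_k$ in the first line and $X_0$ in the second. In view of (i), restriction to $X_k$ is left adjoint to the inclusion of $\cG_{W^+}$ and right adjoint to the inclusion of $\cG_{W^-}$. The same is true of $X_0$ with the signs exchanged. Thus both subcategories are admissible, and ${}^\perp\cG_{W^\pm}=\cG_{W^\mp}^\perp$. Lemma~\ref{lem:periodic} gives (ii).

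For (iii), take $P\in\cG_{W_j}$. By Lemma~\ref{lem:window}(iii) it extends to an object $\tilde P\in\cG_W$ whose restriction to $\cX_l$ lies in $\cG_{W_l^+}$ for $l>j$ and in $\cG_{W_l^-}$ for $l<j$. By \eqref{eq:homs} we have $\Hom(\tilde P,E)=\Hom(P,E|_{\cX_j})$ for all $E\in\hG_W$. So $\cG_W$ has zero right orthogonal in $\hG_W$. It consists of compact objects and is closed under summands, so it contains all the compact objects.
\end{proof}

\subsection{A-side constructions}\label{sec:Aside}

For a point $q=(x,t)$ of $M_\R\times\R$ we write $t(q)=t$. Then
\begin{equation}\label{eq:time}
\sum_i\lambda^j_i\la q,\tilde v_i\ra=\mu_j\,t(q).
\end{equation}
This converts weights into times. Given a window $W$, let $J_j$ be the real interval $[a_j/\mu_j,b_j/\mu_j]$. We call $W$ \emph{ordered} if each $J_j$ lies strictly to the left of $J_{j+1}$. In this case we put $K(t)=K_j$ for $t\in J_j$, and $K(t)=\Sigma_j$ for $t$ between $J_j$ and $J_{j+1}$. Before $J_1$ we put $K(t)=\Sigma_0$, and after $J_k$ we put $K(t)=\Sigma_k$. Write $\tilde\sigma_I$ for the cone on the $\tilde v_i$ with $i\in I$.

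\begin{definition}
The skeleton $\bL_W\subset T^*(T\times\R)$ consists of the points $(q,\zeta)$ for which some $I\in K(t(q))$ satisfies
\[
-\zeta\in\tilde\sigma_I\qquad\text{and}\qquad\la q,\tilde v_i\ra\in\Z\ \text{ for all }i\in I.
\]
\end{definition}

Each $I$ belongs to $K(t)$ for a closed set of times, so $\bL_W$ is a closed subanalytic subset of the skeleton $\Lambda_K$, pulled back to $T\times\R$. Its slice at an integer time before $J_1$ is $\Lambda_{\Sigma_0}$, and its slice at an integer time after $J_k$ is $\Lambda_{\Sigma_k}$.

Suppose that each $W_j$ has at most $2\eta_j-1$ elements. Then the time intervals for $W_j^-$ and $W_j^+$ together cover $J_j$, and therefore
\begin{equation}\label{eq:union}
\bL_W=\bL_{W^-}\cup\bL_{W^+}.
\end{equation}
For Theorem~\ref{thmC} we choose integers $t_1\ll\dots\ll t_k$ so that the window
\begin{equation}\label{eq:choice}
W_j=\{w\in\Z\mid\ |w-t_j\mu_j|<\eta_j\}
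\end{equation}
is ordered, and we put $\bL_\pm=\bL_{W^\pm}$.

\section{Mirror equivalences}\label{sec:mirror}

\subsection{The correspondence for marked fans}

Let $\Sigma$ be a marked fan. Define $\nu\colon M_\R\to\Z^A$ by $\nu(x)_i=\lceil\la x,v_i\ra\rceil-1$, so that
\begin{equation}\label{eq:nu}
\nu(x)_i\ge c_i\iff\la x,v_i\ra>c_i .
\end{equation}
For $E\in\QCoh(X_\Sigma)$, multiplication by monomials makes $d\mapsto E_d$ an $M$-equivariant representation of the poset $\Z^A$. This is the same as an equivariant sheaf for the topology whose open sets are the upward closed sets. The map $\nu$ is continuous for this topology, so pulling back gives a functor
\[
\kappa=\kappa_\Sigma\colon\QCoh(X_\Sigma)\to\Sh(T),\qquad(\kappa E)_x=E_{\nu(x)},
\]
which preserves colimits. By \eqref{eq:nu},
\[
\kappa\,\cO_c^B=\pi_!\C_{O_B(c)},\qquad O_B(c)=\{x\in M_\R\mid\la x,v_i\ra>c_i\text{ for }i\in B\}.
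\]
Every $E^B$ is built from the $\cO_c^B$ under colimits and shifts. So \eqref{eq:SSpoly} gives $\MS(\kappa E^B)\subset\Lambda_B$, and \eqref{eq:cech} gives $\MS(\kappa E)\subset\Lambda_\Sigma$. We abbreviate $L_{\sigma_B}$ to $L_B$.

\begin{lemma}\label{lem:local}
Let $B$ be a cell of $\Sigma$.
\begin{enumerate}
\item The natural map $L_B\kappa E\to\kappa E^B$ is an isomorphism.
\item If $\MS(F)\subset\Lambda_\Sigma$, then $\MS(L_BF)\subset\Lambda_B$.
\item If $\MS(F)\subset\Lambda_B$ and $x\in M_\R$, then $\Gamma(O_B(\nu(x)),F)\to F_x$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to take $E=\cO_c^{B'}$. By Lemma~\ref{lem:cutoff}(ii) we must show that
\[
O_{B'}(c)+\sigma_B^\vee=O_{B\cap B'}(c).
\]
The left side is contained in the right, and is stable under adding $\sigma_B^\vee+\sigma_{B'}^\vee=\sigma_{B\cap B'}^\vee$. Choose $m\in\sigma_{B'}^\vee$ cutting out the face $B\cap B'$. A point of the right side enters $O_{B'}(c)$ after adding a large multiple of $m$. Since $-m\in\sigma_{B\cap B'}^\vee$, the point lies in the left side.

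(ii) Let $(q,\zeta)\in\MS(L_BF)$, and take sequences as in Lemma~\ref{lem:cutoff}(i), with $\tau=\sigma_{B''}$ for a face $B''$ of $B$. Passing to a subsequence, all the $(x_l,\xi_l)$ arise from one subset $I$ of a cell $B'$. Then $-\zeta$ is a combination with positive coefficients of the vectors in some $I'\subset I$. It lies in the face $\sigma_{B'\cap B''}$ of $\sigma_{B'}$, so $I'\subset B''$. For $i\in I'$ we have $\la x_l,v_i\ra\in\Z$ and $\la y_l,v_i\ra=0$, and hence $\la q,v_i\ra\in\Z$.

(iii) Put $O=O_B(\nu(x))$. A covector of $\Lambda_B$ over $y\in O$ has the form $\zeta=-\sum\alpha_iv_i$, where $\alpha_i\ge0$ and the sum is over those $i\in B$ with $\la y,v_i\ra\in\Z$. Such an integer exceeds $\nu(x)_i$, so it is at least $\la x,v_i\ra$. Thus $\la y-x,\zeta\ra\le0$.

Choose a smooth, proper, strictly convex function $f\colon O\to[0,\infty)$ with $f(x)=0$. For $y\ne x$ we have $\la y-x,df(y)\ra>0$, so $df(y)\notin\MS(F)$. The microlocal Morse lemma \cite[Corollary~5.4.19]{KS} gives $\Gamma(O,F)\cong\Gamma(\{f<\epsilon\},F)$ for every $\epsilon>0$. These sets form a basis of neighbourhoods of $x$.
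\end{proof}

Call $c\in\Z^A$ \emph{visible} if, for each cell $B$, there is $x\in M_\R$ such that $c$ and $\nu(x)$ agree on~$B$.

\begin{proposition}\label{prop:ccc}
The functor $\kappa$ restricts to an equivalence from the subcategory generated under colimits and shifts by the $\cO_c$, with $c$ visible, to $\Sh_{\Lambda_\Sigma}(T)$.
\end{proposition}

\begin{proof}
Suppose that $c$ agrees with $\nu(x)$ on $B$, and that $\MS(F)\subset\Lambda_B$. By adjunction and Lemma~\ref{lem:local}(i) and (iii),
\begin{equation}\label{eq:stalk}
\Hom(\kappa\cO_c,F)=\Hom(L_B\kappa\cO_c,F)=\Gamma(O_B(c),F)=F_x .
\end{equation}
Take $F=\kappa E^B$. The composition
\[
(E^B)_c=\Hom(\cO_c,E^B)\to\Hom(\kappa\cO_c,\kappa E^B)=(E^B)_{\nu(x)}
\]
is multiplication by $z^{\nu(x)-c}$, which is invertible on $U_B$. By \eqref{eq:cech}, the map $\Hom(\cO_c,E)\to\Hom(\kappa\cO_c,\kappa E)$ is an isomorphism for all visible $c$ and all $E$. Taking colimits in the first variable proves full faithfulness.

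For any $x$, the vector $\nu(x)$ is visible. The generator of $\cO_{\nu(x)}$ gives a germ of $\kappa\cO_{\nu(x)}$ at $x$, and so a natural map $\Hom(\kappa\cO_{\nu(x)},F)\to F_x$. By \eqref{eq:stalk} this is an isomorphism when $\MS(F)$ lies in some $\Lambda_B$. Every $F\in\Sh_{\Lambda_\Sigma}(T)$ is a finite limit of such sheaves, by Lemmas~\ref{lem:cutoff}(iii) and~\ref{lem:local}(ii). So the map is an isomorphism for all these $F$. The image of our functor is thus closed under colimits and has zero right orthogonal, which proves essential surjectivity.
\end{proof}

If $\Sigma$ is simplicial then every $c$ is visible, and we recover the coherent-constructible correspondence $D(X_\Sigma)\simeq\Sh^w_{\Lambda_\Sigma}(T)$ of \cite{FLTZ,FLTZ2,Kuw}. We also need its known compatibility with pullback, and include a proof for our normalization.

\begin{lemma}\label{lem:pullback}
For a proper birational toric morphism $p\colon X_{\Sigma'}\to X_\Sigma$ of toric orbifolds, we have $\kappa_{\Sigma'}p^*\cong\kappa_\Sigma$.
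\end{lemma}

\begin{proof}
We have $p^*\cO_c=\cO_{c'}$, where $c$ and $c'$ define the same piecewise linear function on $|\Sigma|$. If $B'\in\Sigma'$ and $B\in\Sigma$ satisfy $\sigma_{B'}\subset\sigma_B$, then $O_B(c)+\sigma_{B'}^\vee=O_{B'}(c')$. The inclusions $O_B(c)\subset O_{B'}(c')$ define a map $\kappa_\Sigma\cO_c\to\kappa_{\Sigma'}\cO_{c'}$, which is natural in $c$ and compatible with $M$. It becomes invertible under each $L_{B'}=L_{B'}L_B$, so it is invertible by Lemma~\ref{lem:cutoff}(iii). Both functors preserve colimits, and so are determined by their restrictions to free graded modules.
\end{proof}

In the setting of the introduction, it follows that $\kappa_Y$ embeds $D(Y)$ in $\Sh(T)$ and takes $p_\pm^*D(X_\pm)$ onto $\Sh^w_{\Lambda_\pm}(T)$. The skeleton of $Y$ contains $\Lambda_-\cup\Lambda_+$, so these objects remain compact in $\Sh_{\Lambda_-\cup\Lambda_+}(T)$. We obtain inclusions
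\begin{equation}\label{C}\tag{C}
\Sh^w_{\Lambda_-}(T)\subset\Sh^w_{\Lambda_-\cup\Lambda_+}(T)\supset\Sh^w_{\Lambda_+}(T).
\end{equation}
As in \cite{DK}, the diagram \eqref{A} is the opposite of \eqref{C} under Theorem~\ref{thm:GPS}.

\subsection{Proof for elementary modifications}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\Pi$ be the wall. A vector $c$ agrees with some $\nu(x)$ on a cell $B$ if and only if $c|_B+s$ lies in the image of $M_\R\to\R^B$ for some $s\in(0,1]^B$. This image is $\ker\lambda$ if $B\supset Z$, and is all of $\R^B$ otherwise. So $c$ is visible exactly when $-\eta_+<\lambda(c)<\eta_-$. Proposition~\ref{prop:ccc} and Lemma~\ref{lem:wall}(iii) give an equivalence
\[
\kappa_\Pi\colon\cG_{(-\eta_+,\eta_-)}\xrightarrow{\ \sim\ }\Sh^w_{\Lambda_-\cup\Lambda_+}(T).
\]

The cone of $\kappa_\Pi\cO_c\to\kappa_{\Sigma_\pm}\cO_c$ is $\kappa_\Pi C_\pm(c)$. If it is nonzero, then by Lemma~\ref{lem:window}(i) and \eqref{eq:nu} there is $x$ with $\la x,v_i\ra\le c_i$ on $Z_\pm$ and $\la x,v_i\ra>c_i$ on $Z_\mp$. This gives
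\begin{equation}\label{eq:support}
\pm\sum_i\lambda_i\la x,v_i\ra<\pm\lambda(c).
\end{equation}
The left side is zero, so the cone vanishes whenever $\pm\lambda(c)\le0$. Together with Lemma~\ref{lem:window}(iii), this identifies \eqref{C} with
\begin{equation}\label{eq:windows}
\cG_{[0,\eta_-)}\subset\cG_{(-\eta_+,\eta_-)}\supset\cG_{(-\eta_+,0]},
\end{equation}
where the outer terms are identified with $D(X_-)$ and $D(X_+)$ by restriction.

The middle term of \eqref{eq:windows} is generated by the outer terms, so the same is true in \eqref{C}. By Lemma~\ref{lem:pullback}, $\kappa_Y$ therefore identifies \eqref{B} with \eqref{C}. Dualizing perfect complexes commutes with $p_\pm^*$, so \eqref{B} is equivalent to its own opposite. This proves (i).

If $\eta_+=\eta_-$, then \eqref{eq:windows} is a spherical pair by Proposition~\ref{prop:Bside}(ii) with $k=1$. Otherwise we may assume by symmetry that $\eta_->\eta_+$. The complex $\Kos_{Z_+}(\cO)$ has weights in $[0,\eta_+]$, so it is a nonzero object of $\cG_{[0,\eta_-)}$. It vanishes on $X_+$, and so it is left orthogonal to $\cG_{(-\eta_+,0]}$ by Lemma~\ref{lem:window}(ii). It is then left orthogonal to the image of $\delta_-^R\delta_+$, which cannot be an equivalence. This proves (ii).
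\end{proof}

\subsection{Proof for the threefold example}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $X_\pm$ as in Section~\ref{sec:example}. Consider any full subcategory of $\Sh(T)$ in which the two categories $\Sh^w_{\Lambda_\pm}(T)$ are admissible. The functor $\delta_-^R\delta_+$ is determined by the morphisms between these two categories in $\Sh(T)$. By Lemma~\ref{lem:pullback} these may be computed in $D(Y)$, so the functor is $p_{-*}p_+^*$. It is not an equivalence, by Proposition~\ref{prop:example}. Hence neither the diagram nor its opposite is a spherical pair. This applies to $\kappa_Y\cP_0$, and to $\Sh^w_\Lambda(T)$ for any $\Lambda\supset\Lambda_-\cup\Lambda_+$.
\end{proof}

\subsection{Proof for chains}

The proofs of Lemma~\ref{lem:local} and Proposition~\ref{prop:ccc} are unchanged if the character lattice is replaced by a sublattice in the definitions of $T$ and $G$. We apply this to the simplicial marked fan $K$ and the sublattice $M\subset M\oplus\Z$. The result is an equivalence
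\[
\kappa\colon\QCoh(\cX)\xrightarrow{\ \sim\ }\Sh_{\Lambda_K}(T\times\R).
\]

\begin{lemma}\label{lem:koszul}
Let $I\subset B\in K$, let $d\in\Z^A$, and let $0<\epsilon<1$. Suppose that $\la q,\tilde v_i\ra$ equals $d_i$ for $i\in I$, and equals $d_i+\epsilon$ for $i\in B\setminus I$. If $\Kos_I(E^B)_d\neq0$, then $(q,-\sum_{i\in I}\tilde v_i)$ lies in $\MS(\kappa E^B)$.
\end{lemma}

\begin{proof}
The variables outside $B$ act invertibly on $E^B$. So near $q$, the sheaf $\kappa E^B$ is pulled back from the cube $((E^B)_{d-e_J})_{J\subset I}$. This representation of the cube is an iterated extension of objects $V_J\otimes P_J$, one for each $J$, where $V_J$ is a complex of vector spaces and $P_J$ is the free representation on the vertex $d-e_J$. The total complex of $P_J$ vanishes for $J\ne\emptyset$, so $V_\emptyset=\Kos_I(E^B)_d$.

The pullback of $P_J$ is the constant sheaf on the set where $\la-,\tilde v_i\ra>d_i$ for $i\in I\setminus J$. Its microsupport over $q$ is $-\tilde\sigma_{I\setminus J}$, which contains the given covector only when $J=\emptyset$. The lemma follows from the triangle inequality for microsupports.
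\end{proof}

\begin{theorem}\label{thm:windows}
For every ordered window $W$, the functor $\kappa$ restricts to equivalences
\[
\hG_W\simeq\Sh_{\bL_W}(T\times\R),\qquad \cG_W\simeq\Sh^w_{\bL_W}(T\times\R).
\]
For $E\in\hG_W$ and an integer $t$ before $J_1$, the restriction of $\kappa E$ to $T\times\{t\}$ is $\kappa_{\Sigma_0}(E|_{X_0}\otimes\cO_{-tu})$. The same holds with $\Sigma_k$ and $X_k$ for an integer $t$ after $J_k$.
\end{theorem}

\begin{proof}
\emph{From windows to microsupport.} Let $E\in\hG_W$ and $F=\kappa E$. For a subfan $K'\subset K$, let $F_{K'}$ be the sheaf on $T\times\R$ attached to the restriction of $E$ to $U_{K'}$. Its microsupport lies in the skeleton of $K'$, formed with the vectors $\tilde v_i$. By \eqref{eq:cover},
\[
F=F_{K_1}\times_{F_{\Sigma_1}}\cdots\times_{F_{\Sigma_{k-1}}}F_{K_k}.
\]
The argument for \eqref{eq:support}, combined with \eqref{eq:time}, shows that for the $j$th wall the sheaf attached to $C_\pm(c)$ has nonzero stalks only where $\pm\mu_jt<\pm\lambda^j(c)$. Since $E|_{\cX_j}\in\hG_{W_j}$, the map $F_{K_j}\to F_{\Sigma_j}$ is an isomorphism after $J_j$, and $F_{K_j}\to F_{\Sigma_{j-1}}$ is an isomorphism before $J_j$.

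It follows that $F\cong F_{K_j}$ on the open interval between $J_{j-1}$ and $J_{j+1}$, which is unbounded if $j$ is $1$ or $k$. Moreover $F\cong F_{\Sigma_j}$ on the open interval where $K(t)=\Sigma_j$. Hence $\MS(F)\subset\bL_W$. The statement about slices follows, because for integer $t$ we have $\nu(x,t)=\nu(x)+tu$.

\smallskip
\emph{From microsupport to windows.} Now suppose that $F=\kappa E$ has microsupport in $\bL_W$. Fix $j$ and drop it from the notation, so that the wall is $\Pi$ and the interval is $[a,b]$. Let $E'$ be the restriction of $E$ to $X_\Pi$. We claim that
\begin{equation}\label{eq:vanishing}
\Kos_{Z_+}(E')_d=0\ \text{ if }\lambda(d)>b,\qquad \Kos_{Z_-}(E')_d=0\ \text{ if }\lambda(d)<a.
\end{equation}
We prove the first statement, and the second follows by reversing signs. By \eqref{eq:cech} it is enough to treat $E^B$ for each cell $B$ of $\Pi$. If $B\not\supset Z$, then some $z_i$ with $i\in Z_+$ is invertible on $U_B$, and there is nothing to prove.

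So let $B\supset Z$, and suppose that $\Kos_{Z_+}(E^B)_d\ne0$ with $\lambda(d)>b$. The $\tilde v_i$ with $i\in B$ are independent, so we may choose $q$ as in Lemma~\ref{lem:koszul} with $I=Z_+$. For small $\epsilon$, equation \eqref{eq:time} gives
\[
\mu\,t(q)=\lambda(d)-\epsilon\eta>b.
\]
Put $\zeta=-\sum_{i\in Z_+}\tilde v_i$. Then $(q,\zeta)\in\MS(L_BF)$ by Lemmas~\ref{lem:koszul} and~\ref{lem:local}(i). Take $\tau$, $(x_l,\xi_l)\in\bL_W$ and $y_l$ as in Lemma~\ref{lem:cutoff}(i).

Passing to a subsequence, the $(x_l,\xi_l)$ all arise from one cell $I$ of $K$. Then $-\zeta\in\tilde\sigma_I$, so $I\supset Z_+$. Since $Z_+\notin\Sigma_j$, Lemma~\ref{lem:cobordism}(ii) shows that $I$ does not belong to $K(t)$ after $J_j$. Therefore $\mu\,t(x_l)\le b$. The face $\tau$ contains $-\zeta$, and so contains $\tilde v_i$ for all $i\in Z_+$. As $y_l\in\tilde\sigma_B^\vee\cap\tau^\perp$, equation \eqref{eq:time} gives
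\[
\mu\,t(y_l)=\sum_{i\in Z_-}\lambda_i\la y_l,\tilde v_i\ra\le0.
\]
Adding these inequalities and passing to the limit gives $\mu\,t(q)\le b$. This contradiction proves \eqref{eq:vanishing}.

Line bundles with weight in $[a,b]$ also satisfy \eqref{eq:vanishing}. Indeed, for $B\supset Z$, the degrees of $\Kos_{Z_\pm}(\cO_c^B)$ are, modulo $M$, equal to $c$ on $Z_\pm$ and at least $c$ on $Z_\mp$. Now take a triangle $E''\to E'\to C$ with $E''\in\hG_{[a,b]}$ and $C$ right orthogonal to $\hG_{[a,b]}$. Then $C$ satisfies \eqref{eq:vanishing}, and $C_d=0$ for $a\le\lambda(d)\le b$.

Let $\lambda(d)>b$. In the acyclic cube $\Kos_{Z_+}(C)_d$, all vertices other than $C_d$ have weight less than $\lambda(d)$ and at least $b+1-\eta\ge a$. By induction on the weight, $C_d=0$. The case $\lambda(d)<a$ is the same. Thus $C=0$ and $E'\in\hG_{[a,b]}$.

This proves the first equivalence. The second follows by taking compact objects and using Proposition~\ref{prop:Bside}(iii).
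\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC} and Corollary~\ref{corD}]
Proposition~\ref{prop:factor} and Lemma~\ref{lem:cobordism}(i) provide a monotone chain from $X_-$ to $X_+$. Take the window $W$ of \eqref{eq:choice}. By \eqref{eq:union} and Theorems~\ref{thm:windows} and~\ref{thm:GPS}, the symplectic diagram of Theorem~\ref{thmC} is the opposite of
\[
\cG_{W^-}\subset\cG_W\supset\cG_{W^+}.
\]
It is a spherical pair by Proposition~\ref{prop:Bside}(ii). Restriction to the slices is an equivalence by Theorem~\ref{thm:windows} and Proposition~\ref{prop:Bside}(i). The latter also gives Corollary~\ref{corD}.

It remains to identify the complex side. Tensoring with $\cO_{-t_ju}$ takes $\cG_{W_j}$ to the middle term of \eqref{eq:windows} for the $j$th flop, which is $\cP_0^j$. By \eqref{eq:homs}, the restriction functors from that middle term to $D(X_{j-1})$ and $D(X_j)$ are the left adjoints of $p_-^*$ and $p_+^*$. Dualizing identifies $\cP_0^j$ with its opposite and turns these left adjoints into $p_{-*}$ and $p_{+*}$. By \eqref{eq:fibre}, we conclude that
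\[
\cG_W^{\op}\simeq\cP_0^1\times_{D(X_1)}\cdots\times_{D(X_{k-1})}\cP_0^k,
\]
where the functors out of $\cP_0^j$ are $\cO_{-t_ju}\otimes p_{\pm*}(-)$. The two embeddings are given by $D(X_\pm)\simeq D(X_\pm)^{\op}\simeq\cG_{W^\pm}^{\op}\subset\cG_W^{\op}$.
\end{proof}

\begin{remark}
The first half of this proof applies to any ordered window in which each $W_j$ has at most $2\eta_j-1$ elements. For one flop with $\eta\ge2$, an interval with $\eta+1$ elements gives the spherical pair of a single window shift, of the kind constructed in \cite{HLS,Don}. So this pair is also mirror to a union of two stops.
\end{remark}

\end{document}
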